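\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\def\ul{\underline}
\def\ot{\otimes}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\s}[1]{_{(#1)}}
\newcommand{\ad}{\triangleright}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\End}{{\sf End}}
\newcommand{\Ker}{{\sf Ker}\,}
\newcommand{\Mod}{{\sf Mod}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Partial corepresentations for an arbitrary antipode]{Partial corepresentations of Hopf algebras with arbitrary antipode}
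\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regular partial comodules of a Hopf algebra $H$ are the comodules over a universal coalgebra $H^{par}$, which is known to be a Hopf coalgebroid when the antipode $S$ is invertible. For an arbitrary Hopf algebra over a field, we prove that $H^{par}$ is a Hopf coalgebroid, compatibly with $H$, if and only if $S^2$ is bijective on the left coideal spanned by the coefficients of the central idempotents of finite dimensional $H$-comodule algebras. The structure is then unique. The criterion holds for some Hopf algebras whose antipode is neither injective nor surjective. It fails whenever a free idempotent is adjoined to a Hopf algebra with non-bijective antipode.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Passing from representations to partial representations turns groups into groupoids. The partial representations of a finite group are the representations of a finite groupoid \cite{DEP}, and those of a Hopf algebra $H$ with invertible antipode are the modules over a Hopf algebroid $H_{par}$ \cite{ABV}. The dual theory is due to Alves, Batista, Castro, Quadros and Vercruysse \cite{ABCQV}. They constructed a coalgebra $H^{par}$, with a universal partial corepresentation $p:H^{par}\to H$, whose comodules are the regular partial $H$-comodules. Their main result \cite[Theorem 6.9]{ABCQV} states that $H^{par}$ is a Hopf coalgebroid if the antipode $S$ is invertible. The proof written there dualizes \cite{ABV}, and assumes in addition that $H^\circ$ is dense in $H^*$; a direct verification is said to be possible, but is omitted because of its length.

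Partial comodules were studied further in \cite{BHV}, where they are shown to be comonadic over vector spaces, and in \cite{BHSV}, where simple ones are constructed from central idempotents of coideal subalgebras. To our knowledge, the hypothesis on the antipode in the theorem above has not been weakened. It is not needed to define either $H^{par}$ or a Hopf coalgebroid, and every Hopf algebra is a Hopf coalgebroid over the ground field. For the related scalar extension Hopf algebroids, Stoji\'c \cite{Sto} was able to dispense with $S^{-1}$, by taking a compatible pair of Yetter--Drinfeld algebras as input. It is therefore natural to ask whether the theorem holds for all Hopf algebras and, if not, for which ones.

In this paper we answer this question. Let $L(H)$ be the subspace of $H$ spanned by the elements
\[
\varphi(e\s0)\,e\s1 ,
\]
where $e$ is a central idempotent of a finite dimensional right $H$-comodule algebra $B$ and $\varphi\in B^*$. Our main result, Theorem \ref{main}, says that \emph{$H^{par}$ has a Hopf coalgebroid structure for which $p$ preserves products and antipode if and only if $S^2$ restricts to a bijection of $L(H)$}. The base coalgebra is not prescribed in this statement: it is determined by $H$, as is the rest of the structure. The proof uses no dual pairings, so it also supplies the direct verification omitted in \cite{ABCQV}.

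After the preliminaries of Section \ref{se:prel}, we study $L(H)$ in Section \ref{se:L}. We show that it is the image in $H$ of the base coalgebra of $H^{par}$. The main point is that bijectivity of $S^2$ on this one subspace forces the antipode to be bijective between the left and the right base coalgebras, in both directions. This is obtained from the adjoint action of $H$.

In Section \ref{se:main} we prove the main theorem. We deduce that regular partial comodules form a monoidal category, in which tensoring on the left with a finite dimensional object has a left adjoint.

The last section shows that the criterion is strictly weaker than bijectivity of $S$, and that it can fail. If $K$ is any Hopf algebra with non-bijective antipode, it fails for the free product $K*k^{C_2}$. Thus the hypothesis in \cite[Theorem 6.9]{ABCQV} cannot simply be deleted, or replaced by injectivity or surjectivity. On the other hand, the criterion holds whenever the base coalgebra is finite dimensional, and over every field it holds for Hopf algebras with $H^{par}\neq H$ whose antipode is neither injective nor surjective.\\

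{\bf Notations.} Everywhere, $k$ is a field and $H$ is a Hopf algebra over $k$, with no condition on $S$. We write $I$ for identity maps, $H^+=\Ker\epsilon$, and $\Delta^n:H\to H^{\ot n}$ for the iterated comultiplication. Composition is denoted by $\circ$, while juxtaposition of maps from a coalgebra to an algebra means convolution. For $f$ with values in $H$ we put $S(f)=S\circ f$ and $\Delta(f)=\Delta\circ f$, and $f_i$ denotes $f$ placed in the $i$-th leg of $H^{\ot n}$. For instance, $(f_2g_1)(x)=g(x\s2)\ot f(x\s1)$. Elements of cotensor products are written $x\ot y$, with a summation understood.

\section{Algebraic preliminaries}\label{se:prel}

\subsection{Partial corepresentations}

A \emph{partial corepresentation} of $H$ is a linear map $\omega$ from a coalgebra to $H$ such that $\epsilon\circ\omega=\epsilon$ and
\begin{align}
\Delta(\omega)\,S(\omega)_2&=\omega_1\omega_2S(\omega)_2,\tag{PC2}\label{PC2}\\
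\omega_1\,\big((S\ot I)\circ\Delta(\omega)\big)&=\omega_1S(\omega)_1\omega_2.\tag{PC3}\label{PC3}
\end{align}
By \cite[Lemma 4.2]{ABCQV}, this pair of axioms can be replaced by the pair
\begin{align}
\big((I\ot S)\circ\Delta(\omega)\big)\,\omega_2&=\omega_1S(\omega)_2\omega_2,\tag{PC4}\label{PC4}\\
S(\omega)_1\Delta(\omega)&=S(\omega)_1\omega_1\omega_2.\tag{PC5}\label{PC5}
\end{align}
Let $(C(H),p)$ be the cofree coalgebra on the vector space $H$, and let $P=H^{par}$ be the largest subcoalgebra on which $p$ is a partial corepresentation. Every partial corepresentation lifts uniquely to a coalgebra map into $P$. Composing coactions with $p$ identifies $\Mod^P$ with the category of regular partial comodules, that is, sums of finite dimensional ones \cite[Section 5.1]{ABCQV}.

The maps $p^{(n)}=p_1\cdots p_n$, with $p^{(0)}=\epsilon$, are jointly injective on $C(H)$ \cite[Section 2.2]{ABCQV}. We use them to regard $C(H)$ as a subspace of the algebra
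\[
\Pi=\prod_{n\geq 0}H^{\ot n},
\]
and we write $xy$ for the componentwise product in $\Pi$.

On $P$ we put $q=S(p)$, $E=pq$ and $F=qp$; the map $F$ is called $\wt E$ in \cite{ABCQV}. By \cite[Proposition 4.7]{ABCQV},
\begin{equation}\label{reg}
Ep=p=pF,\qquad qE=q=Fq .
\end{equation}
Let $\ol E,\ol F:P\to C(H)$ be the coalgebra maps lifting $E$ and $F$. Their images $C$ and $\wt C$ are the \emph{base coalgebras}.

The Hopf algebra $H^{op,cop}$ has antipode $S$, and its universal coalgebra is $P^{cop}$ by \eqref{PC4} and \eqref{PC5}. Passing to it reverses convolution products and the order of the legs, and exchanges $E$ with $F$. This is what we mean by \emph{symmetry}.

Let $\Ss$ be the anti-coalgebra endomorphism of $C(H)$ with $p\circ\Ss=S\circ p$. It preserves $P$, since $S:H^{op,cop}\to H$ is a Hopf algebra map. We have $E\circ\Ss=S\circ F$ and $F\circ\Ss=S\circ E$, whence
\begin{equation}\label{SE}
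\ol E\circ\Ss=\Ss\circ\ol F,\qquad \ol F\circ\Ss=\Ss\circ\ol E .
\end{equation}
So $\Ss$ maps $C$ to $\wt C$ and $\wt C$ to $C$. We write $\sigma$ for $(S^2)^{\ot n}$ and for the resulting endomorphism of $\Pi$, which restricts to $\Ss^2$ on $C(H)$.

\subsection{Hopf coalgebroids}\label{se:hc}

We recall the definitions of \cite[Section 6.1]{ABCQV}, which build on \cite{BM,Bal}. Let $\alpha:\Hh\to D$ be a coalgebra map and $\beta:\Hh\to D$ an anti-coalgebra map such that
\begin{enumerate}[label=(BC\arabic*)]
\item $\alpha(x\s1)\ot\beta(x\s2)=\alpha(x\s2)\ot\beta(x\s1)$.
\end{enumerate}
Then $\Hh$ is a $D$-bicomodule by $\lambda(x)=\alpha(x\s1)\ot x\s2$ and $\rho(x)=x\s2\ot\beta(x\s1)$. Put $\partial=\beta\ot\epsilon-\epsilon\ot\alpha$. The cotensor product is the right coideal
\[
\Hh\square^D\Hh=\{w\in\Hh\ot\Hh\mid\partial(w\s1)\ot w\s2=0\}
\]
of the coalgebra $\Hh\ot\Hh$. The \emph{B\'alint product} $\Hh\boxtimes^D\Hh$ is its quotient by the span of the elements $w\s1\varphi(\partial(w\s2))$, for $w\in\Hh\square^D\Hh$ and $\varphi\in D^*$. It is a coalgebra: once the first leg of $\Delta(w)$ is projected to the quotient, the second leg lies in the cotensor product and can be projected as well.

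We call a linear map $f$ on $\Hh\ot\Hh$ \emph{balanced} if $f(w\s1)\ot\partial(w\s2)=0$ for all $w\in\Hh\square^D\Hh$, that is, if it induces a map $\ol f$ on the B\'alint product. If $f$ and $g$ are balanced, so is $(f\ot g)\circ\Delta$, and it induces $(\ol f\ot\ol g)\circ\Delta$. In particular, convolution identities between balanced maps can be checked on $\Hh\square^D\Hh$.

A \emph{left bicoalgebroid} has in addition bicolinear maps $\mu_L:\Hh\square^D\Hh\to\Hh$ and $\eta_L:D\to\Hh$ such that
\begin{enumerate}[label=(BC\arabic*),start=2]
\item $\mu_L$ is associative and induces a coalgebra map $\Hh\boxtimes^D\Hh\to\Hh$;
\item $\eta_L$ is a unit for $\mu_L$, $\epsilon\circ\eta_L=\epsilon$, and the image of $\Delta\circ\eta_L$ is fixed pointwise by $I\ot(\eta_L\circ\alpha)$ and by $I\ot(\eta_L\circ\beta)$.
\end{enumerate}
Note that bicolinearity gives $\alpha\circ\eta_L=\beta\circ\eta_L=I$. A \emph{right bicoalgebroid} $(\Hh,\wt D,\wt\alpha,\wt\beta,\mu_R,\eta_R)$ is the symmetric notion, with coactions $\wt\lambda(x)=\wt\beta(x\s2)\ot x\s1$ and $\wt\rho(x)=x\s1\ot\wt\alpha(x\s2)$.

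\begin{definition}
A \emph{Hopf coalgebroid} is a left bicoalgebroid over $D$ which is also a right bicoalgebroid over $\wt D\cong D^{cop}$, with an anti-coalgebra endomorphism $\Ss$ such that
\begin{enumerate}[(a)]
\item $\wt\beta\circ\eta_L\circ\alpha=\wt\beta$, \ $\wt\alpha\circ\eta_L\circ\beta=\wt\alpha$, \ $\beta\circ\eta_R\circ\wt\alpha=\beta$, \ $\alpha\circ\eta_R\circ\wt\beta=\alpha$;
\item $\mu_R\circ(\mu_L\square I)=\mu_L\circ(I\square\mu_R)$ and $\mu_R\circ(I\square\mu_L)=\mu_L\circ(\mu_R\square I)$;
\item $\beta\circ\Ss=\alpha$ and $\wt\beta\circ\Ss=\wt\alpha$;
\item $\mu_L\circ(\Ss\ot I)\circ\Delta=\eta_R\circ\wt\alpha$ and $\mu_R\circ(I\ot\Ss)\circ\Delta=\eta_L\circ\alpha$.
\end{enumerate}
\end{definition}

As $\Ss$ is an anti-coalgebra map, (c) is equivalent to the axiom (c) of \cite[Definition 6.2]{ABCQV}.

\subsection{The adjoint action}

With the action $h\ad a=h\s1aS(h\s2)$ and the coaction $\Delta$, the space $H$ is a left-left Yetter--Drinfeld module. Hence so is $H^{\ot n}$; we denote its diagonal action by $\ad$ and its diagonal coaction by $\delta(w)=w\s{-1}\ot w\s0$. Clearly $\sigma(h\ad w)=S^2(h)\ad\sigma(w)$. The pre-braiding $c(v\ot w)=v\s{-1}\ad w\ot v\s0$ is a morphism of Yetter--Drinfeld modules, which need not be invertible. The identities in the next lemma are versions of those for the Drinfeld element \cite{Dr}, written so as to avoid inverses.

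\begin{lemma}\label{adj}
\begin{enumerate}[(i)]
\item $S^2(a)=S(a\s1)\ad a\s2$ and $a=a\s1\ad S^2(a\s2)$ for all $a\in H$.
\item Let $Y\subseteq H$ be a left coideal stable under $\ad$. Then $S^2(Y)\subseteq Y$, and $S^2$ is injective on $Y$ if and only if $(\Ker S^2)\ad Y=0$.
\item If $w\in H^{\ot n}$ is fixed by $c_{12},\dots,c_{n-1,n}$, then $w=w\s{-1}\ad\sigma(w\s0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ul{(i)}. We have $S(a\s2)a\s3S^2(a\s1)=S^2(a)$ and $a\s1S^2(a\s3)S(a\s2)=a\s1S\big(a\s2S(a\s3)\big)=a$.

\ul{(ii)}. The inclusion follows from (i), and ``only if'' from $S^2(h\ad y)=S^2(h)\ad S^2(y)$. Conversely, suppose that $(\Ker S^2)\ad Y=0$, and let $y\in Y\cap\Ker S^2$. Then $\Delta(y)$ lies in $\Ker S^2\ot Y+H\ot(Y\cap\Ker S^2)$, so $y=y\s1\ad S^2(y\s2)=0$.

\ul{(iii)}. The fixed elements form a Yetter--Drinfeld submodule $W_n\subseteq H\ot W_{n-1}$. Put $\Theta(w)=w\s{-1}\ad\sigma(w\s0)$. By (i), $\Theta=I$ on $W_1=H$. If $\Theta=I$ on $W_{n-1}$, then for $a\in H$ and $w\in W_{n-1}$,
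\begin{align*}
\Theta(a\ot w)&=(a\s1w\s{-1})\ad S^2(a\s3)\ot a\s2\ad\Theta(w\s0)\\
&=\big(a\s1w\s{-1}S(a\s3)\big)\ad a\s4\ot a\s2\ad w\s0=c_{W_{n-1},H}\big(c_{H,W_{n-1}}(a\ot w)\big).
\end{align*}
The last map is the restriction of a composite of the $c_{i,i+1}$, so it fixes $W_n$.
\end{proof}

\section{The coideal $L(H)$}\label{se:L}

\subsection{Commutation rules}

Parts (ii)--(iv) below appear in \cite[Lemma 5.8]{ABCQV}, where $S$ is assumed invertible. We need them in general.

\begin{lemma}\label{rules}
The following identities hold on $P$.
\begin{enumerate}[(i)]
\item $p_1p_2=E_1\Delta(p)=\Delta(p)F_2$.
\item $p_1E_2=\Delta(E)p_1$ and $F_1p_2=p_2\Delta(F)$.
\item $\ol E(x\s1)\ot\ol F(x\s2)=\ol E(x\s2)\ot\ol F(x\s1)$.
\item $E_1\Delta(E)=\Delta(E)E_1$. Consequently, $c$ fixes $E(x\s1)\ot E(x\s2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ul{(i)}. Multiply \eqref{PC5} by $p_1$ on the left, and \eqref{PC2} by $p_2$ on the right, and use \eqref{reg}.

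\ul{(ii)}. Composing \eqref{PC3} with $a\ot b\mapsto a\s1b\ot a\s2$ gives $\Delta(p)q_2=\Delta(E)p_1$. By \eqref{PC2}, this is the first identity. The second follows by symmetry.

\ul{(iii)}. Composing \eqref{PC3} with $a\ot b\mapsto S(b)\ot a$ gives $p_2\Delta(q)=E_2q_1$. Hence, by \eqref{PC5} and (ii),
\begin{equation}\label{qE}
q_1\Delta(E)=F_1p_2\Delta(q)=p_2\Delta(Fq)=E_2q_1 .
\end{equation}
So $E_2F_1=q_1\Delta(E)p_1=F_1E_2$. Using this repeatedly, we see that both sides of (iii) have the same image under every $p^{(m)}\ot p^{(n)}$.

\ul{(iv)}. By \eqref{qE} and (ii), both sides equal $p_1E_2q_1$. For the second claim, compose the identity with $a\ot b\mapsto aS(b\s1)\ot b\s2$.
\end{proof}

Iterating the first identity of (ii), we obtain for all $n\geq 0$
\begin{equation}\label{iterE}
p(x\s1)\ot p^{(n)}(\ol E(x\s2))=\delta\big(p^{(n)}(\ol E(x\s1))\big)\,(p(x\s2)\ot1).
\end{equation}

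The map $\omega:H\ot P\to H$, $\omega(h\ot x)=hp(x)$, is a partial corepresentation. Indeed, both sides of \eqref{PC2} send $h\ot x$ to $h\s1p(x\s1)\ot h\s2\ad E(x\s2)$, and both sides of \eqref{PC3} send it to $h\s1\ad E(x\s1)\ot h\s2p(x\s2)$. Its lift $h\ot x\mapsto h\cdot x\in P$ has components $\Delta^n(h)p^{(n)}(x)$, and
\begin{equation}\label{act}
\sigma(h\cdot x)=S^2(h)\cdot\sigma(x),\qquad E(h\cdot x)=h\ad E(x),\qquad \ol E(h\cdot x)=h\ad\ol E(x),
\end{equation}
where $\ad$ acts componentwise on $\Pi$. In particular, $C$ is stable under $\ad$.

\subsection{Central idempotents}

Write $L=L(H)$ for the subspace defined in the introduction, and put $R=F(P)$. The following proof uses the comodule version of the standard dilation of \cite{ABV2}.

\begin{proposition}\label{L}
We have $L=E(P)$. This is a left coideal stable under $\ad$, and $R$ is a right coideal. Moreover, $S(L)\subseteq R$ and $S(R)\subseteq L$.
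\end{proposition}

\begin{proof}
For a finite dimensional partial comodule $V$, view the coaction as an element $T\in\End(V)\ot H$; it is a partial corepresentation of the coalgebra $\End(V)^*$. As $P$ is spanned by the coefficients of its finite dimensional comodules, $E(P)$ is spanned by the coefficients of the elements $TS(T)$.

Let $e$ be a central idempotent of a finite dimensional comodule algebra $B$. Then $Be$ is a symmetric partial comodule algebra for $b\mapsto b\s0e\ot b\s1$ \cite[Proposition 2.1]{BHSV}, hence a partial comodule \cite[Example 3.8]{ABCQV}. The operator $TS(T)$ sends its unit $e$ to $e\s0e\ot e\s1$, so this tensor lies in $B\ot E(P)$. The same argument for $1-e$ shows that $(1-e)\ot1-e\s0(1-e)\ot e\s1\in B\ot E(P)$. Since $1\in E(P)$, we get $e\s0\ot e\s1\in B\ot E(P)$. Thus $L\subseteq E(P)$.

Conversely, given $(V,T)$, let $M$ be the subcomodule of $(V\ot H,I\ot\Delta)$ generated by the image of the partial coaction $i:V\to V\ot H$. It is finite dimensional. Let $u\in\End(M)\ot H$ be its coaction, and let $r=I\ot\epsilon:M\to V$. Then $ri=I$ and $rui=T$, so $e=ir$ is an idempotent of $\End(M)$. By \eqref{PC3} and \eqref{PC2},
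\begin{align*}
ru_1\,(e\,u_2eu_2^{-1})\,u_3i&=T_1T_2\big((S\ot I)\circ\Delta(T)\big)_{23}=T_1T_2S(T)_2T_3,\\
ru_1\,(u_2eu_2^{-1}\,e)\,u_3i&=\Delta(T)_{12}S(T)_2T_3=T_1T_2S(T)_2T_3 .
\end{align*}
As $\psi$ runs through $H^*$, the maps $(I\ot\psi)(ru)$ are jointly injective on $M$, and the images of the maps $(I\ot\psi)(ui)$ span $M$. Therefore $e\ot1$ commutes with $ueu^{-1}$. Now $\End(M)$ is a comodule algebra for $b\mapsto ubu^{-1}$, and we have shown that $e$ is central in the comodule subalgebra that it generates. Since $TS(T)=r(ueu^{-1})i$, we get $E(P)\subseteq L$.

By its definition and coassociativity, $L$ is a left coideal, and by \eqref{act} it is stable under $\ad$. The claim on $R$ follows by symmetry. The inclusions follow from $S\circ E=F\circ\Ss$ and $S\circ F=E\circ\Ss$.
\end{proof}

By Lemma \ref{rules}(i), $L=k$ if and only if $p$ is a coalgebra map, that is, if and only if $H^{par}=H$.

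\subsection{The square of the antipode}

\begin{lemma}\label{surj}
If $L\subseteq S^2(H)$, then $\sigma(C)=C$.
\end{lemma}

\begin{proof}
Take $x\in P$ and put $t=p(x\s1)q(x\s3)\ot\ol E(x\s2)\in H\ot C$. (This is the partial coaction of \cite[Theorem 5.14]{ABCQV}.) Fix $n\geq0$ and let $w=p^{(n+1)}(\ol E(x))\in L^{\ot(n+1)}$. By \eqref{iterE},
\[
(I\ot p^{(n)})(t)=\delta\big(p^{(n)}(\ol E(x\s1))\big)(E(x\s2)\ot1)=w\s{-1}\ot(I^{\ot n}\ot\epsilon)(w\s0).
\]
This lies in $S^2(H)\ot H^{\ot n}$, because $S^2(H)$ is a subbialgebra containing $L$. As $n$ is arbitrary, we can write $t=\sum_iS^2(h_i)\ot c_i$ with $c_i\in C$. By Lemma \ref{rules}(iv), Lemma \ref{adj}(iii) applies to $w$. Since $I^{\ot n}\ot\epsilon$ commutes with $\ad$ and with $\sigma$, we find
\[
p^{(n)}\Big(\sigma\Big(\sum_ih_i\ad c_i\Big)\Big)=(I^{\ot n}\ot\epsilon)\big(w\s{-1}\ad\sigma(w\s0)\big)=(I^{\ot n}\ot\epsilon)(w)=p^{(n)}(\ol E(x)).
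\]
Hence $\ol E(x)=\sigma(\sum_ih_i\ad c_i)$, and $\sum_ih_i\ad c_i\in C$ by \eqref{act}.
\end{proof}

\begin{proposition}\label{bij}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $S^2$ restricts to a bijection of $L$.
\item $L\subseteq S^2(H)$ and $L\cap\Ker S^2=0$.
\item $\sigma$ restricts to a bijection of $C$.
\end{enumerate}
If they hold, then the four maps $S:L\to R$, $S:R\to L$, $\Ss:C\to\wt C$ and $\Ss:\wt C\to C$ are bijective. In particular, the statements then also hold for $H^{op,cop}$.
\end{proposition}

\begin{proof}
Clearly (i) implies (ii). If (ii) holds, then $\sigma$ is surjective on $C$ by Lemma \ref{surj}, and injective because $p^{(n)}(C)\subseteq L^{\ot n}$. Assume (iii). Applying $p$ gives $S^2(L)=L$. For $h\in\Ker S^2$ we have $\sigma(h\ad C)=0$, so $h\ad C=0$ and $h\ad L=0$. Now (i) follows from Lemma \ref{adj}(ii).

Assume these statements. For $h\in H$ and $l\in L$, define $h*l\in L$ by $S^2(h*l)=S(h)\ad S^2(l)$. Then $h\s2\ad(h\s1*l)=\epsilon(h)l$, as one sees by applying $S^2$. Since $ha=(h\s1\ad a)h\s2$ for all $a\in H$, it follows that $h\s2(h\s1*l)=lh$. Therefore
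\[
S(h\s1)S(l)h\s2=S(lh\s1)h\s2=S(h\s1*l)S(h\s2)h\s3=S(h*l)\in S(L).
\]
Any $r\in R$ can be written as $r=S(r\s2)S^2(r\s1)r\s3$, and $S(r\s1)\ot r\s2\in L\ot H$ by Proposition \ref{L}. So $r\in S(L)$. Thus $S:L\to R$ is bijective, and hence so is $S:R\to L$. Then $S^2$ is bijective on $R$, and by symmetry $\sigma$ is bijective on $\wt C$. As $\sigma=\Ss^2$ is bijective on both $C$ and $\wt C$, the last two maps are bijective too.
\end{proof}

\section{The Hopf coalgebroid structure on $H^{par}$}\label{se:main}

\subsection{The criterion}

\begin{definition}
A Hopf coalgebroid structure on the coalgebra $H^{par}$, over any base coalgebras, is \emph{compatible with $H$} if its antipode is $\Ss$ and both $p\circ\mu_L$ and $p\circ\mu_R$ are given by $x\ot y\mapsto p(x)p(y)$.
\end{definition}

These are the properties by which the multiplications and the antipode are defined in \cite[Section 6.2]{ABCQV}.

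\begin{theorem}\label{main}
Let $H$ be any Hopf algebra over a field. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $H^{par}$ has a Hopf coalgebroid structure compatible with $H$.
\item $S^2$ restricts to a bijection of $L(H)$.
\item $L(H)\subseteq S^2(H)$ and $L(H)\cap\Ker S^2=0$.
\end{enumerate}
In this case the structure is unique up to isomorphism of the base coalgebras. These are $C$ and $\wt C$, and
\begin{equation}\label{st}
\alpha=\ol E,\qquad\wt\alpha=\ol F,\qquad\beta=(\Ss|_C)^{-1}\circ\ol F,\qquad\wt\beta=(\Ss|_{\wt C})^{-1}\circ\ol E .
\end{equation}
\end{theorem}

We know from Proposition \ref{bij} that (ii) and (iii) are equivalent. We first show that they are necessary. The next two subsections construct the structure and prove its uniqueness.

\begin{proof}[Proof that (i) implies (ii)]
Consider any compatible structure, over coalgebras $D$ and $\wt D$. Axiom (d) gives $E=p\circ\eta_L\circ\alpha$ and $F=p\circ\eta_R\circ\wt\alpha$. Axiom (a) gives $\Ker\alpha=\Ker\wt\beta$ and $\Ker\wt\alpha=\Ker\beta$.

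Let $x\in P$ and $y=\eta_L(\beta(x))$. By (c), $\beta(\Ss(y))=\alpha(y)=\beta(x)$. So $\wt\alpha(x)=\wt\alpha(\Ss(y))$, and $F(x)=F(\Ss(y))=S(E(y))$. Hence $R=S(L)$. By symmetry $L=S(R)$, so that $S^2(L)=L$.

By (c) again, $\Ker(\alpha\circ\Ss)=\Ker\wt\alpha$ and $\Ker(\wt\alpha\circ\Ss)=\Ker\alpha$. Thus $\sigma(x)=0$ implies $\alpha(x)=0$, and hence $E(x)=0$. In view of \eqref{act}, this gives $h\ad E(x)=E(h\cdot x)=0$ for all $h\in\Ker S^2$ and all $x\in P$. By Lemma \ref{adj}(ii), $S^2$ is injective on $L$.
\end{proof}

\subsection{The multiplications}

For the rest of this section we assume that $S^2$ is bijective on $L$. By Proposition \ref{bij}, the maps \eqref{st} are defined, and we may argue by symmetry. Axiom (BC1) is Lemma \ref{rules}(iii), and axiom (c) is \eqref{SE}.

Put $G=p\circ\beta:P\to L$, so that $S(G)=F$. We can cancel $S$ on $L$, but not on $H$. The following identities replace the computations with $S^{-1}$ in \cite[Lemma 6.8]{ABCQV}.

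\begin{lemma}\label{G}
For all $x\in P$,
\begin{enumerate}[(i)]
\item $p(x\s2)G(x\s1)\s1\ot G(x\s1)\s2=p(x\s1)\ot G(x\s2)$;
\item $p(x\s2)\s1G(x\s1)\ot p(x\s2)\s2=p(x\s1)\ot p(x\s2)$;
\item $p(x\s2)G(x\s1)=p(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $F_1p_2=p_2\Delta(F)$ reads
\[
S(G(x\s1))\ot p(x\s2)=S(G(x\s2)\s2)\ot p(x\s1)S(G(x\s2)\s1).
\]
Since $L$ is a left coideal on which $S$ is injective, we can cancel $S$ in the first leg. After a flip we get
\[
p(x\s2)\ot G(x\s1)=p(x\s1)S(G(x\s2)\s1)\ot G(x\s2)\s2 .
\]
Applying $h\ot l\mapsto hl\s1\ot l\s2$ gives (i). If we apply $h\ot l\mapsto h\s1l\ot h\s2$ instead, the right hand side becomes $(\Delta(p)F_2)(x)$, and (ii) follows from Lemma \ref{rules}(i). Finally, (iii) is the image of (i) under $I\ot\epsilon$.
\end{proof}

\begin{lemma}\label{mult}
The product of $\Pi$ restricts to maps $\mu_L:P\square^CP\to P$ and $\mu_R:P\square^{\wt C}P\to P$, which induce coalgebra maps on the B\'alint products. If $x\ot y$ lies in either cotensor product and $z=xy$, then
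\begin{equation}\label{colin}
\begin{aligned}
\alpha(z\s1)\ot z\s2&=\alpha(x\s1)\ot x\s2y,&\qquad z\s1\ot\alpha(z\s2)&=x\s1y\ot\alpha(x\s2),\\
\wt\alpha(z\s1)\ot z\s2&=\wt\alpha(y\s1)\ot xy\s2,& z\s1\ot\wt\alpha(z\s2)&=xy\s1\ot\wt\alpha(y\s2).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat $P\square^CP$, which is defined by
\begin{equation}\label{cot}
x\s2\ot\beta(x\s1)\ot y=x\ot\alpha(y\s1)\ot y\s2 .
\end{equation}
For a map $f$ on $P$ put $f'=f\ot\epsilon$ and $f''=\epsilon\ot f$. Note that $f'_i$ and $g''_j$ commute if $i\neq j$. Let $U=p'p''$, so that $U(x\ot y)=p(x)p(y)$ and $S(U)=q''q'$.

\emph{The map $U$ is balanced.} Iterating Lemma \ref{G}(i), and recalling that $\beta$ reverses the comultiplication, we obtain
\[
p(x\s1)\ot p^{(n)}(\beta(x\s2))=(p(x\s2)\ot1)\,\delta\big(p^{(n)}(\beta(x\s1))\big).
\]
Together with \eqref{iterE} and \eqref{cot}, this gives, for $x\ot y\in P\square^CP$ and all $n$,
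\begin{align*}
p(x)p(y\s1)\ot p^{(n)}(\alpha(y\s2))&=(p(x)\ot1)\,\delta\big(p^{(n)}(\alpha(y\s1))\big)\,(p(y\s2)\ot1)\\
&=(p(x\s2)\ot1)\,\delta\big(p^{(n)}(\beta(x\s1))\big)\,(p(y)\ot1)\\
&=p(x\s1)p(y)\ot p^{(n)}(\beta(x\s2)).
\end{align*}

\emph{The map $\ol U$ is a partial corepresentation.} It is clearly counital. Write $f\equiv g$ if $f$ and $g$ agree on $P\square^CP$. As this is a right coideal, $\equiv$ is preserved by convolution on the right with any map. By \eqref{cot} and Lemma \ref{G}(ii),(iii),
\begin{equation}\label{absorb}
\Delta(p')E''_1\equiv p'_1p'_2,\qquad p'E''\equiv p' .
\end{equation}
In particular, $US(U)=p'E''q'\equiv E'$. Using \eqref{PC2} and \eqref{PC3} for $p$, we now find
\begin{align*}
\Delta(U)S(U)_2&=\Delta(p')\,p''_1E''_2\,q'_2=\Delta(p')E''_1\,p''_1E''_2q'_2\\
&\equiv p'_1p'_2p''_1E''_2q'_2=U_1U_2S(U)_2,\\
U_1\big((S\ot I)\circ\Delta(U)\big)&=p'_1E''_1\big((S\ot I)\circ\Delta(p')\big)p''_2\equiv p'_1\big((S\ot I)\circ\Delta(p')\big)p''_2\\
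&=E'_1U_2\equiv U_1S(U)_1U_2 .
\end{align*}
Hence $\ol U$ lifts to a coalgebra map $\ol\mu_L:P\boxtimes^CP\to P$. Its $n$-th component is induced by $U_1\cdots U_n$, which sends $x\ot y$ to $p^{(n)}(x)p^{(n)}(y)$. So $\ol\mu_L$ is induced by the product of $\Pi$.

\emph{The identities \eqref{colin}.} The coalgebra maps $\alpha'$ and $\wt\alpha''$ are balanced. Indeed, by Lemma \ref{rules}(iii) and \eqref{cot},
\[
\epsilon(y)\alpha(x\s1)\ot\beta(x\s2)=\alpha(x)\ot\alpha(y),\qquad \epsilon(x)\wt\alpha(y\s1)\ot\alpha(y\s2)=\wt\alpha(y)\ot\beta(x).
\]
We saw that $US(U)\equiv E'$. Also $S(U)U\equiv F''$, because \eqref{cot} and \eqref{reg} give
\[
q(y\s1)S(G(x))p(y\s2)=\epsilon(x)S\big(E(y\s1)p(y\s2)\big)p(y\s3)=\epsilon(x)F(y).
\]
By the universal property of $C(H)$, the coalgebra maps $\alpha\circ\ol\mu_L$ and $\wt\alpha\circ\ol\mu_L$ are therefore induced by $\alpha'$ and $\wt\alpha''$. Since $\ol\mu_L$ is comultiplicative, \eqref{colin} follows from the description of the comultiplication in Section \ref{se:hc}.
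\end{proof}

Since $\wt\beta$ factors through $\alpha$, and $\beta$ through $\wt\alpha$, the identities \eqref{colin} say that both multiplications are colinear for $\lambda,\wt\lambda$ in the first argument and for $\rho,\wt\rho$ in the second. So all the iterated products in (BC2) and (b) are defined. These axioms then hold because $\Pi$ is associative.

\subsection{The units}

By (c), $x\s1\ot\Ss(x\s2)\in P\square^{\wt C}P$ for all $x\in P$. We can thus define
\[
\theta:P\to P,\qquad\theta(x)=x\s1\Ss(x\s2).
\]

\begin{lemma}\label{unit}
There is a unique linear map $\eta_L:C\to P$ with $\eta_L\circ\alpha=\theta$. It is bicolinear and satisfies {\rm(BC3)}.
\end{lemma}

\begin{proof}
For $1\leq j\leq n$, let $\Delta^j(-)$ occupy the first $j$ legs of $H^{\ot n}$. By Lemma \ref{rules}(ii), $p_1\,\Delta^j(E)_{2,\dots,j+1}=\Delta^{j+1}(E)\,p_1$. By induction we get
\begin{gather}
p^{(n)}\circ\theta=p_1\cdots p_nq_n\cdots q_1=\Delta^n(E)\,\Delta^{n-1}(E)\cdots\Delta^1(E),\label{theta}\\
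\Delta^j(E)\,p^{(n)}=p_1\cdots p_{j-1}E_jp_j\cdots p_n=p^{(n)}.\label{leftunit}
\end{gather}
By \eqref{theta}, $\theta$ factors through the surjection $\alpha$, and $p^{(n)}\circ\eta_L=\Delta^n(p)\cdots\Delta^1(p)$ on $C$. Clearly $\epsilon\circ\eta_L=\epsilon$. From \eqref{colin} and (c) we obtain
\[
\lambda(\theta(x))=\alpha(x\s1)\ot\theta(x\s2),\qquad
\rho(\theta(x))=x\s1\Ss(x\s2)\ot\beta(\Ss(x\s3))=\theta(x\s1)\ot\alpha(x\s2).
\]
So $\eta_L$ is bicolinear, and $\alpha\circ\eta_L=\beta\circ\eta_L=I$.

The left unit law $\theta(x\s1)x\s2=x$ follows from \eqref{theta} and \eqref{leftunit}. For the right unit law, apply Lemma \ref{G}(i) $j-1$ times and then Lemma \ref{G}(iii), to get $p^{(n)}(x\s2)\,\Delta^j(G(x\s1))=p^{(n)}(x)$. Hence
\[
p^{(n)}\big(x\s2\,\eta_L(\beta(x\s1))\big)=p^{(n)}(x\s{n+1})\,\Delta^n(G(x\s n))\cdots\Delta^1(G(x\s1))=p^{(n)}(x).
\]

Finally, $\Delta(\theta(x))=x\s1\Ss(x\s3)\ot\theta(x\s2)$ in $\Pi\ot\Pi$, as one sees by applying $p^{(m)}\ot p^{(n)}$ and using the first equality in \eqref{theta}. Thus $\Delta(\eta_L(C))\subseteq P\ot\eta_L(C)$. Since $\eta_L\circ\alpha$ and $\eta_L\circ\beta$ fix $\eta_L(C)$ pointwise, (BC3) holds.
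\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By symmetry, $\eta_R(\wt\alpha(x))=\Ss(x\s1)x\s2$ defines a unit for $\mu_R$ with the corresponding properties. So $P$ is a left bicoalgebroid over $C$ and a right bicoalgebroid over $\wt C\cong C^{cop}$. We have checked (b) and (c), and (d) is the definition of the units. The first two identities in (a) hold because $\wt\beta$ factors through $\alpha$, $\wt\alpha$ factors through $\beta$, and $\alpha\circ\eta_L=\beta\circ\eta_L=I$. The other two are symmetric. The structure is compatible with $H$ by construction, so (ii) implies (i).

For uniqueness, consider any compatible structure, over $D$ and $\wt D$. Its multiplications induce coalgebra maps lifting $x\ot y\mapsto p(x)p(y)$, so they are restrictions of the product of $\Pi$. By (d), $\eta_L\circ\alpha=\theta$. Since $\alpha\circ\eta_L=I$, the map $\alpha$ is surjective with kernel $\Ker\theta$. The same is true of $\ol E$, so we may identify $(D,\alpha)$ with $(C,\ol E)$, and likewise $(\wt D,\wt\alpha)$ with $(\wt C,\ol F)$. This determines the units. By (a), $\beta=\kappa\circ\ol F$ for some $\kappa:\wt C\to C$, and (c) together with \eqref{SE} forces $\kappa=(\Ss|_C)^{-1}$. The same argument determines $\wt\beta$, and hence the domains of both multiplications.
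\end{proof}

\subsection{Regular partial comodules}

A right $P$-comodule is a $\wt C$-bicomodule, through $\wt\beta$ on the left and $\wt\alpha$ on the right.

\begin{theorem}\label{monoidal}
Suppose that $S^2$ is bijective on $L(H)$. Then the regular partial $H$-comodules form a monoidal category, with a strict monoidal forgetful functor to $({}^{\wt C}\Mod^{\wt C},\square^{\wt C},\wt C)$. If $M$ is finite dimensional, the endofunctor $M\square^{\wt C}-$ has a left adjoint, whose underlying vector space is given by the cohom functor \cite{Tak2} of the left $\wt C$-comodule $M$.
\end{theorem}

\begin{proof}
The first statement holds for the comodules over any bicoalgebroid \cite{Bal}. The coaction on $M\square^{\wt C}Z$ is $m\ot z\mapsto m\s0\ot z\s0\ot m\s1z\s1$.

Give $M^*$ the coaction defined by $\xi\s0(m)\xi\s1=\xi(m\s0)\Ss(m\s1)$. For a $P$-comodule $N$, let $M^*\odot N$ be the quotient of the $P\ot P$-comodule $M^*\ot N$ by the span of all $v\s0\varphi(\partial(v\s1))$, with $\varphi\in C^*$. As in Section \ref{se:hc}, the coaction descends to a coaction of $P\boxtimes^CP$. So $M^*\odot N$ is a $P$-comodule via $\ol\mu_L$.

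Linear maps $f:N\to M\ot Z$ correspond to linear maps $\hat f:M^*\ot N\to Z$. Since $\beta\circ\Ss=\alpha$, the map $\hat f$ factors through $M^*\odot N$ if and only if
\begin{enumerate}
\item[(A)] $f$ is colinear for the coactions induced by $\alpha$ (equivalently, by $\wt\beta$) on $N$ and $M$.
\end{enumerate}
This is the universal property of the cohom.

Now let $Z$ be a $P$-comodule. For $g:P\to H$ write $g_N$ for the operator $n\ot h\mapsto n\s0\ot g(n\s1)h$, and write $f$ also for $f\ot I_H$. Colinearity over $P$ can be tested after applying $p$. So $\hat f$ is a morphism $M^*\odot N\to Z$ if and only if (A) holds and $p_Zf=q_Mfp_N$. Likewise, $f$ is a morphism $N\to M\square^{\wt C}Z$ if and only if it takes values in the cotensor product and $p_Mp_Zf=fp_N$.

Suppose that $f$ is a morphism. Then (A) follows from \eqref{colin}. Moreover $q_Mfp_N=F_Mp_Zf=p_Zf$, by the symmetric version of the second relation in \eqref{absorb}. Conversely, suppose that $\hat f$ is a morphism. By \eqref{colin}, the coaction induced by $\wt\beta$ on $M^*\odot N$ comes from $M^*$. As $\wt\beta\circ\Ss=\wt\alpha$, colinearity of $\hat f$ for this coaction says that $f(N)\subseteq M\square^{\wt C}Z$. Finally, (A) gives $p_Mp_Zf=E_Mfp_N=fE_Np_N=fp_N$.
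\end{proof}

The closedness asserted in \cite[Theorem 6.9]{ABCQV} has to be understood in a dual sense such as this one. Right adjoints may fail to exist, even if $H$ is finite dimensional.

\begin{example}
Let ${\rm char}\,k\neq2$, and let $H$ be Sweedler's Hopf algebra, with $g^2=1$, $y^2=0$, $yg=-gy$ and $\Delta(y)=1\ot y+y\ot g$. By \cite[Example 3.14]{ABCQV}, $V_n=k[z]/(z^n)$ is a partial comodule with coaction $T=1\ot\frac12(1+g)+z\ot y$. Here $TS(T)=T$, and it follows that $V_1\square^{\wt C}V_n$ is the kernel of $z$ on $V_n$. So $V_1\square^{\wt C}-$ sends the surjection $V_2\to V_1$ to the zero map into a non-zero object. It therefore has no right adjoint.
\end{example}

\section{Examples and counterexamples}

\subsection{Adjoining an idempotent}

Let $k^{C_2}=k\oplus ke$ be the Hopf algebra of functions on the group of order two, where $e^2=e=S(e)$ and $\epsilon(e)=0$.

\begin{theorem}\label{free}
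Let $K$ be any Hopf algebra, and let $H=K*k^{C_2}$ be the free product. Then $H^{par}$ has a Hopf coalgebroid structure compatible with $H$ if and only if the antipode of $K$ is bijective.
\end{theorem}

\begin{proof}
Sending $h^0\ot\dots\ot h^{n+1}$ to $h^0eh^1e\cdots eh^{n+1}$ gives a decomposition
\[
H=K\oplus\bigoplus_{n\geq0}K\ot(K^+)^{\ot n}\ot K,
\]
on which $S^2$ acts factorwise. So the antipode of $H$ is injective, or surjective, whenever that of $K$ is. In particular, the condition is sufficient.

Let $\pi:H\to K$ be the projection onto the summand $K\ot K$, followed by $I\ot\epsilon$. Both $\pi$ and the map $\iota:K\to H$, $\iota(h)=h\ad e$, commute with $S^2$, and $\pi\circ\iota=I$. Taking $B=k^{C_2}$ shows that $e\in L(H)$, so $\iota(K)\subseteq L(H)$. Thus $(K,S^2)$ is a direct summand of $(L(H),S^2)$, and necessity follows from Theorem \ref{main}.
\end{proof}

Takeuchi's free Hopf algebra $\mathcal T$ on the $2\times2$ comatrix coalgebra \cite{Tak} has an injective, non-surjective antipode \cite{Nic}. Schauenburg \cite{Sch} constructed a Hopf algebra with a surjective, non-injective antipode. Taking these for $K$, we see that neither injectivity nor surjectivity of $S$ is sufficient in Theorem \ref{main}.

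\begin{example}
The criterion also fails for Manin's universal Hopf algebra $\mathcal U$ coacting on the algebra $B=M_2(k)\times M_2(k)$ \cite{Man}. Indeed, let $H=\mathcal T*k^{C_2}$, and let $a\in M_2(\mathcal T)$ be the generating matrix. Then $H$ coacts on $B=M_2(k)\ot k^{C_2}$ by $m\ot b\mapsto a_{13}(m\ot\Delta(b))a_{13}^{-1}$. The coefficients of the central idempotent $1\ot e$ include the elements $a_{ij}\ad e$. These are not all in $S^2(H)$, since otherwise applying $\pi$ would give $S^2(\mathcal T)=\mathcal T$. They lie in the image of $L(\mathcal U)$ under the Hopf algebra map $\mathcal U\to H$, so $L(\mathcal U)\not\subseteq S^2(\mathcal U)$.
\end{example}

\subsection{Sufficient conditions}

\begin{proposition}\label{suff}
The equivalent statements of Theorem \ref{main} hold in each of the following cases.
\begin{enumerate}[(i)]
\item The adjoint action of $H$ on $L$ is locally finite; for instance, $C$ is finite dimensional.
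\item There is a Hopf algebra map $\pi:H\to N$ with $L(N)=k$, such that
\[
H^{co\,\pi}=\{h\in H\mid h\s1\ot\pi(h\s2)=h\ot1\}
\]
is finite dimensional, or is a Hopf subalgebra with bijective antipode.
\end{enumerate}
\end{proposition}

\begin{proof}
\ul{(i)}. The common annihilator $J$ of all finite dimensional $H$-modules is a Hopf ideal. The quotient $H/J$ is residually finite dimensional, hence weakly finite, and the antipode of a weakly finite Hopf algebra is injective \cite{Skr}. So $\Ker S^2\subseteq J$ acts by zero on $L$, and $S^2$ is injective on $L$ by Lemma \ref{adj}(ii). If $Y\subseteq L$ is a finite dimensional left coideal, then so is $H\ad Y$. The latter is stable under $S^2$ by the same lemma, so $S^2$ is bijective on it. These subspaces exhaust $L$.

\ul{(ii)}. Since $\pi\circ p$ is a partial corepresentation of $N$, Proposition \ref{L} gives $\pi(L)\subseteq L(N)=k$. As $L$ is a left coideal, $L\subseteq H^{co\,\pi}$. Now use (i) in the first case, and Theorem \ref{main}(iii) in the second.
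\end{proof}

\subsection{Antipodes that are neither injective nor surjective}

To apply Proposition \ref{suff}(ii) we need a supply of Hopf algebras $N$. As in \cite{Sch}, non-injectivity will come from a block triangular matrix whose inverse is not block triangular.

\begin{theorem}\label{N}
Over every field there is a Hopf algebra $N$ with $L(N)=k$ whose antipode is neither injective nor surjective.
\end{theorem}

\begin{proof}
Call an augmented algebra $Q$ \emph{separated} if $\bigcap_n(Q^+)^n=0$. A separated Hopf algebra has $L(Q)=k$, because $\epsilon-E$ is a convolution idempotent with values in $Q^+$. Its antipode is injective: $S$ induces $-I$ on $Q^+/(Q^+)^2$, so $S^2$ induces the identity on the associated graded algebra. We call a matrix $a$ \emph{multiplicative} if $\Delta(a_{ij})=\sum_la_{il}\ot a_{lj}$ and $\epsilon(a_{ij})=\delta_{ij}$, and we write $a^t$ for its transpose.

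\ul{Step 1}. \emph{There is a separated Hopf algebra $Q_0$ with a multiplicative matrix $a\in M_2(Q_0)$ such that $a^t$ is not invertible.}

Let $Q_0$ be the quotient of $\mathcal T$ by the Hopf ideal $\bigcap_n(\mathcal T^+)^n$, and let $a$ be the generating matrix. By the presentation of $\mathcal T$ in \cite{Tak}, algebra maps $\mathcal T\to A$ correspond to the matrices $X_0\in M_2(A)$ for which the recursion $X_{r+1}=(X_r^{-1})^t$ is defined for all $r\geq0$. Call such matrices \emph{good}.

Take $A=M_2(k(z))$, with matrix units $e_{ij}$, and let $\tau$ be the automorphism of $A$ exchanging the indices $1$ and $2$. For $f,g\in k(z)$, the matrix
\[
X(f,g)=\begin{pmatrix}fe_{11}+ge_{22}&e_{21}\\ e_{12}&ge_{11}+fe_{22}\end{pmatrix}\in M_2(A)
\]
is invertible if and only if $f\neq0$ and $g^2\neq1$. Moreover,
\[
X(f,g)^t=\tau\big(X(g,f)\big),\qquad X(f,g)^{-1}=\frac1{1-g^2}\,X\Big(\frac{1-g^2}f,-g\Big).
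\]
So, up to scalars and $\tau$, the recursion is $(f,g)\mapsto(-g,(1-g^2)/f)$. Starting from $(1,z)$, after $r$ steps the two functions have poles at infinity of orders $r$ and $r+1$. Hence $X=X(1,z)$ is good, while $X^t=\tau(X(z,1))$ is not invertible.

Let $\mathcal O$ be the ring of rational functions in $s$ over $k(z)$ with no pole at $s=0$ or $s=1$. A matrix over $\mathcal O$ is invertible if and only if its values at $0$ and $1$ are. Therefore $1+s(X-1)$ is good, and defines an algebra map $\mathcal T\to M_2(\mathcal O)$. This map sends $\mathcal T^+$ into $sM_2(\mathcal O)$, so it factors through $Q_0$. Evaluating at $s=1$ shows that $a^t$ is not invertible over $Q_0$.

\ul{Step 2}. \emph{Construction of $N$.}

Let $Q=Q_0*Q_0*k\langle b_{ij}\mid 1\leq i,j\leq2\rangle$, and let $a$ and $d$ be the matrices of the two copies of $Q_0$. Then $Q$ is a Hopf algebra in which
\[
v=\begin{pmatrix}a&b\\0&d\end{pmatrix}
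\]
is multiplicative, with $S(b)=-a^{-1}bd^{-1}$. It is separated. Indeed, $Q^+$ is a direct sum of tensor products of augmentation ideals of the three separated factors, and $(Q^+)^n$ lies in the sum of the $n$-th terms of their tensor product filtrations.

Let $j:Q\to N$ be obtained by adjoining the entries of an inverse $u$ of $v^t$. Then $N$ is a bialgebra in which $u$ is multiplicative. There is an anti-bialgebra map $S':N\to Q$ with $S'\circ j=S_Q$ and $S'(u)=v^t$, because it turns the relations $uv^t=v^tu=1$ into the antipode axioms for $v$. Checking on generators, we see that $S_N=j\circ S'$ is an antipode for $N$.

Now $S_N^2$ factors through the Hopf algebra map $S_Q\circ S':N\to Q$, which sends $L(N)$ into $L(Q)=k$. Hence $S_N^2(l)=\epsilon(l)1$ for $l\in L(N)$. As $L(N)$ is a left coideal, $l=l\s1\ad S_N^2(l\s2)=\epsilon(l)1$. So $L(N)=k$.

\ul{Step 3}. \emph{The antipode of $N$.}

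Since $a^t\equiv1$ modulo $Q_0^+$ and $Q_0$ is separated, multiplication by $a^t$ is injective on columns and on rows over $Q_0$. By Step 1 it is surjective on neither. So $a^t$ acts injectively but not surjectively on $Q_0^2$, and surjectively but not injectively on $(Q_0^*)^2$.

Let $Z$ be a vector space of infinite dimension $\kappa\geq\dim Q_0^*$. Let the first copy of $Q_0$ act on $Z$ as on a direct sum of $\kappa$ copies of $Q_0^*$, and the second as on a direct sum of $\kappa$ copies of $Q_0$. On $Z^2$, the operator $a^t$ is then surjective with kernel of dimension $\kappa$, and $d^t$ is injective with cokernel of dimension $\kappa$. Choose the action of the free generators $b_{ij}$ so that $b^t$ maps $\Ker a^t$ isomorphically onto a complement of the image of $d^t$. Then
\[
v^t=\begin{pmatrix}a^t&0\\ b^t&d^t\end{pmatrix}
\]
is bijective on $Z^4$, so $Z$ is an $N$-module.

The upper right block of $u$ is killed by $S_N$. If it were zero, then $uv^t=1$ would make $a^t$ left invertible, contradicting $\Ker a^t\neq0$. So $S_N$ is not injective. Finally, $S'\circ j=S_Q$ is injective, so $j$ is injective and $S_N$ is injective on $j(Q)$. Hence $j(Q)\neq N$. As $S_N(N)\subseteq j(Q)$, the antipode is not surjective.
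\end{proof}

\begin{example}
Let $N$ be as in Theorem \ref{N}, and let $K$ be any Hopf algebra with bijective antipode. Proposition \ref{suff}(ii) applies to $H=N\ot K$ and $\pi=I\ot\epsilon$, and $H^{par}\neq H$ as soon as $K^{par}\neq K$.

The proof of that proposition, applied to each projection, also gives $L(N^{\ot m})=k$. Let $\Gamma$ be a non-trivial group of permutations of the $m$ factors, and let $H$ be the smash coproduct of $N^{\ot m}$ and $k^\Gamma$. Evaluation at $1\in\Gamma$ is a Hopf algebra map $\pi:H\to N^{\ot m}$ with $H^{co\,\pi}=k^\Gamma$. So Proposition \ref{suff}(ii) applies again, and $L(H)=k^\Gamma$.

In both cases $H^{par}$ is a Hopf coalgebroid and Theorem \ref{monoidal} holds, although the antipode of $H$ is neither injective nor surjective.
\end{example}

\end{document}
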